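# Gradient Dynamics Beyond Token Collapse: The Backward Phase Diagram of Deep Transformers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how gradients propagate through deep, randomly initialized transformers whose tokens have not collapsed. For simplex inputs we prove that the gradient Lyapunov exponent is the growth rate of a product of explicit $2\times2$ matrices, which include the derivative of the softmax. At long context this gives a closed form in both the ordered and the chaotic phase. When attention condenses on a few of the $n$ tokens, each condensed layer multiplies the squared gradient by an explicit constant times $\log n$. For the bias-free tanh transformer of Cowsik et al. (2024) we also prove bounds at finite width $d$, for every input, mask, temperature, number of heads and depth. The exponent is nonnegative at every even width, and it is at least of order $1/n$ once $d\gtrsim n^2\log n$. Two of the four phases proposed for this model are therefore empty, and the proposed trainability criterion, that the angle and gradient exponents both vanish, cannot hold exactly. We give a modified initialization that satisfies it with residual branches of order one.

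## 1 Introduction and Related Work

The trainability of a deep network depends on how it transmits inputs forward and gradients backward at initialization. In multilayer perceptrons (MLPs), one order-chaos transition governs both directions (Poole et al., 2016; Schoenholz et al., 2017). Cowsik et al. (2024) extended this picture to transformers. They derived an angle exponent $\lambda_a$ and a gradient exponent $\lambda_g$, described four phases according to their signs, and found empirically that training works best when both are small.

Their $\lambda_g$ is evaluated at the collapsed state, where all tokens coincide. In the chaotic phase that state is unstable and the network does not approach it. It is also a state at which the derivative of the softmax contributes nothing. Here we follow gradients along the trajectory that the tokens actually take. We obtain exact formulas for simplex inputs, with no approximation of the softmax, and finite-width lower bounds with no symmetry assumption.

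The closest rigorous work is by Scardala et al. (2026). In a continuous-depth model they compute pathwise and second-moment exponents, including the gap between the common and relative modes of the tokens. Their formulas for the full Jacobian also assume a collapsed input. Alekseev (2026) derives Jacobian recursions for simplex inputs, with a cross-token term, by approximating attention as uniform. Our long-context recursion is of that type, and we prove it for softmax attention. Giorlandino and Goldt (2025) use the random energy model to locate the condensation transition, and compute the forward map and the query and key gradients of one layer. We compute the end-to-end Jacobian across that transition.

The infinite-width limit of attention was studied by Hron et al. (2020) for many heads, where softmax derivatives enter the tangent kernel, and by Sakai et al. (2025) and Zhu and Li (2026) for finitely many heads. A precedent for unavoidable gradient explosion is the mean-field theory of batch normalization (Yang et al., 2019).

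Section 2 defines the ensemble. Section 3 gives the exact theory and Section 4 the finite-width bounds. Section 5 draws the consequences for initialization. The longer proofs are in the appendices.

## 2 Setup

The tokens are the nonzero rows of $X\in\mathbb R^{n\times d}$. Write
$$G=XX^\top/d,\qquad q_i=G_{ii},\qquad Y_i=X_i/\sqrt{q_i},\qquad C=YY^\top/d .$$
A layer consists of two sublayers, with $Y$ recomputed before each:
$$X\mapsto\sqrt a\,X+\sqrt{b/H}\sum_{h=1}^H A_hYV_h^\top,\qquad X\mapsto\sqrt{a_M}\,X+\sqrt{b_M}\,\mathrm{MLP}(Y).\tag{1}$$
Here $A_h$ is the row-wise softmax of the logits $(S_h)_{ij}=(Q_hY_i)\cdot(K_hY_j)/\sqrt d$ plus a mask. A mask is any fixed matrix with entries in $[-\infty,\infty)$ and a finite entry in each row, so causal attention is included. The MLP acts on each token as $y\mapsto W^\ell\phi(\cdots\phi(W^0y))$, with $\ell\ge1$.

All weight matrices are $d\times d$ and independent, with centered Gaussian entries. The variances are $\sigma_A/d$ for $Q$ and $K$, $1/d$ for $V$, and $\sigma_w^2/d>0$ for $W^k$. We assume $0<a,a_M<1$ and $b,b_M>0$. In the notation of Cowsik et al., $(a,b,a_M,b_M)=(\tilde\alpha_A^2,\alpha_A^2,\tilde\alpha_M^2,\alpha_M^2)$ and $H=1$.

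The *tanh model* has $\phi=\tanh$ and no biases, as in their work. In Section 3 we allow any non-affine $\phi$ with bounded continuous derivatives of orders one to three, and independent centered Gaussian biases in the MLP.

Let $\kappa(c)$ be the infinite-width limit of $\mathrm{MLP}(y)\cdot\mathrm{MLP}(y')/d$ for normalized tokens with cosine $c$. It is a power series with nonnegative coefficients (Daniely et al., 2016), and it is increasing and strictly convex on $[0,1]$. Put
$$g=\kappa'(1)-\kappa(1).$$
In the tanh model only odd powers occur. Hence $g>0$, and $|c|\kappa'(c)\ge|\kappa(c)|$ on $[-1,1]$.

Let $J_L$ be the input-output Jacobian of $L$ layers. With $z\sim\mathcal N(0,I_d)$, define
$$\Gamma_L=\max_{w\in\mathbb R^n,\ |w|=1}\frac1d\,\mathbb E\|J_L(w\otimes z)\|^2,\qquad \lambda_g=\liminf_{L\to\infty}\frac1L\log\Gamma_L .$$
The quadratic form being maximized has trace $\mathbb E\|J_L\|_F^2/d$. So at every finite $n$, $\lambda_g$ is the growth rate of $\mathbb E\|J_L\|_F^2$, the quantity studied by Cowsik et al. The angle exponent $\lambda_a$ is the logarithm of the factor by which one layer multiplies $1-C_{ij}$ near the collapsed fixed point.

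## 3 Theory of gradient propagation

In this section $n\ge2$, there is no mask, and the input is a simplex:
$$G=p\mathbf1\mathbf1^\top+vI,\qquad q=p+v,\qquad \rho=p/q\in[0,1].$$
We follow a perturbation $Z$ with Gram matrix $ZZ^\top/d=r\mathbf1\mathbf1^\top+uI$. The *collective* part $r$ moves all tokens together, and the *local* part $u$ moves them independently. Bars denote values after attention, and primes on these variables denote values after the full layer.

We use two limits, both taken before $L\to\infty$:

- The *many-head limit* is $d\to\infty$ followed by $H\to\infty$, at fixed $n$.
- The *long-context limit* is $d\to\infty$ followed by $n\to\infty$, at fixed $H$ and $\sigma_A$. It covers the single-head model.

### 3.1 Tangent evolution under attention

Let $\xi,\xi'$ be standard Gaussian vectors in $\mathbb R^n$ with cross-covariance $cI$. With $s=\sigma_A^2(1-\rho)$, define
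$$R(c)=\mathbb E\big\langle\operatorname{softmax}(\sqrt s\,\xi),\operatorname{softmax}(\sqrt s\,\xi')\big\rangle .$$
By Mehler's formula, $R$ is a power series in $c$ with nonnegative coefficients. Write $R_c=R(c)$ and $R_c'=\partial_cR(c)$, with $s$ held fixed. Attention acts by
$$\bar p=ap+b\big[\rho+(1-\rho)R_\rho\big],\qquad \bar v=av+b(1-\rho)(R_1-R_\rho),\tag{2}$$
and multiplies the column $(r,u)^\top$ by
$$M_A=aI+\frac bq\begin{pmatrix}1+(1-\rho)R'_\rho& R_\rho+\rho R'_\rho\\[2pt] (1-\rho)(R_1'-R_\rho')& R_1-R_\rho+(2-\rho)R_1'-\rho R_\rho'\end{pmatrix}.\tag{3}$$
The terms containing $R'$ come from differentiating the softmax. They vanish at $\rho=1$.

### 3.2 Tangent evolution under the MLP

The MLP sublayer acts by
$$p'=a_M\bar p+b_M\kappa(\bar\rho),\qquad v'=a_M\bar v+b_M[\kappa(1)-\kappa(\bar\rho)],\tag{4}$$
and multiplies the perturbation by
$$M_M=a_MI+\frac{b_M}{\bar q}\begin{pmatrix}\kappa'(\bar\rho)&0\\ \kappa'(1)-\kappa'(\bar\rho)&\kappa'(1)\end{pmatrix}.\tag{5}$$
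All entries of $M_A$ and $M_M$ are nonnegative.

**Theorem 3.1.** *Fix $L$. Let the input perturbation have i.i.d. $\mathcal N(0,r\mathbf1\mathbf1^\top+uI)$ columns, with $r,u\ge0$, independent of the weights. In the many-head limit, the entries of both Gram matrices converge, in probability and in expectation, to the values given by (2)–(5). In the long-context limit the same holds with $R\equiv0$.*

The proof is in Appendix A.

**Corollary 3.2.** *In either limit, $\Gamma_L$ is within a factor $2$ of the largest column sum of the ordered product of the $L$ matrices $M_MM_A$. If $\sup_t\rho_t<1$, then $\lambda_g>0$.*

*Proof.* The quadratic form defining $\Gamma_L$ is permutation invariant, so it has one eigenvalue on $\mathbf1$ and one on $\mathbf1^\perp$. The first equals $r_L+u_L$ for the initial condition $(1,0)$. The mean of all $n$ eigenvalues equals $r_L+u_L$ for the initial condition $(0,1)$. This gives the first claim.

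For the second, (2)–(5) give $(M_A)_{22}\,v\ge\bar v$ and
$$(M_M)_{22}\,\bar v=v'+b_M\big[\kappa'(1)(1-\bar\rho)-\kappa(1)+\kappa(\bar\rho)\big].$$
The norms stay in a compact subset of $(0,\infty)$, and $\bar v\ge av$. So $v$ and $1-\bar\rho$ are bounded away from zero. By strict convexity, so is the bracket. The product of the lower-right entries is therefore at least $(v_L/v_0)(1+c_0)^L$ for some $c_0>0$. ∎

In these limits, keeping the tokens apart forces gradients to explode, whatever the activation, biases and temperature.

### 3.3 Fixed points and the gradient exponent

At long context the exponent has a closed form. Put $\tau=aa_M$.

**Theorem 3.3.** *In the long-context limit, $(q_t,\rho_t)$ converges to a fixed point $(q,\rho)$ from every simplex input. With $\bar q=aq+b\rho$ and $\bar\rho=(aq+b)\rho/\bar q$,*
$$\lambda_g=\log\max(\Lambda_{\rm coll},\Lambda_{\rm loc}),$$
$$\Lambda_{\rm coll}=\Big(a+\frac bq\Big)\Big(a_M+\frac{b_M\kappa'(\bar\rho)}{\bar q}\Big),\qquad \Lambda_{\rm loc}=a\Big(a_M+\frac{b_M\kappa'(1)}{\bar q}\Big).$$

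*(i) If $\rho=1$, then $q=(a_Mb+b_M\kappa(1))/(1-\tau)$ and*
$$\lambda_g=\log\Big(1+\frac{b_Mg}{q}\Big)=\lambda_a+\log\Big(1+\frac b{aq}\Big).\tag{6}$$

*(ii) If $\rho<1$, then*
$$\Lambda_{\rm loc}=\tau+(1-\tau)\,\frac{\kappa'(1)(1-\bar\rho)}{\kappa(1)-\kappa(\bar\rho)}>1 .$$

*(iii) The angle exponent has the sign of $ab_Mg-b$. If $\lambda_a>0$ and $\rho_0<1$, then $\rho<1$.*

The proof is in Appendix B.

### 3.4 Condensed attention

Now let $\sigma_A^2=\beta^2\log n$, the scaling of Giorlandino and Goldt (2025). Put $m=\sqrt{2/(\beta^2(1-\rho))}$, and call a layer *condensed* if $m<1$. Let $(q_t,\rho_t)$ be the orbit of (2) and (4) with $R_\rho=0$ and $R_1=(1-m)_+$. These are the values in their forward map.

**Theorem 3.4.** *Fix $L$ and $\rho_0<1$, and assume $m_t\neq1$ for $0\le t<L$. Take the many-head limit and then let $n\to\infty$. Then*
$$\frac{\mathbb E\|J_L\|_F^2}{nd}\sim\prod_{t=0}^{L-1}\chi_t\Big(a_M+\frac{b_M\kappa'(1)}{\bar q_t}\Big),\qquad
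\chi_t=\begin{cases}a,&m_t>1,\\[4pt] \dfrac{2b(2-\rho_t)(1-m_t)}{3q_tm_t}\,\log n,&m_t<1.\end{cases}$$

The proof is in Appendix C. With $k$ condensed layers, the squared gradient is of order $(\log n)^k$. This growth comes entirely from the softmax derivative, so it does not appear at the collapsed state or under uniform attention.

## 4 Gradient propagation at finite width

We now drop the simplex assumption and all limits. Let $\kappa_d=\mathbb E|\mathrm{MLP}(y)|^2/d>0$ for $|y|^2=d$, and let $G^0$ be the Gram matrix of the input.

**Theorem 4.1.** *Consider the tanh model with any $n$, $H$, $\sigma_A$, mask and input.*

*(a) If $d$ is even, then for every $L\ge1$,*
$$\mathbb E\|J_L\|_F^2\ \ge\ \frac{(d-1)\,n\,b_M\kappa_d}{2\|G^0\|_{\rm op}} .$$
*In particular $\lambda_g\ge0$.*

*(b) There are constants $c_0,c_1>0$ such that, if $d\ge c_1n^2\log(2n)$, then for every $L\ge1$,*
$$\mathbb E\|J_L\|_F^2\ \ge\ c_0\,d\,e^{c_0L/n}.$$
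*In particular $\lambda_g\ge c_0/n$. The constants depend only on $a,b,a_M,b_M,\sigma_w,\ell$ and on the smallest and largest $G^0_{ii}$.*

The proofs are in Appendix D. For (a), the network is odd, so rotating the input continuously from $X$ to $-X$ must carry the output to its negative. This forces a derivative whose size does not depend on depth.

For (b), we compare gradients with the entrywise absolute value $|G|$. Attention transports $|G|$ without loss, whatever its weights are, and the MLP adds a fixed surplus on the diagonal. The matrix that weighs these entries is positive semidefinite, so its diagonal always carries at least a fraction $1/n$ of its mass.

## 5 Two phase boundaries that do not meet

Theorem 3.3 leaves three phases: collapsed with vanishing gradients ($g<0$), collapsed with exploding gradients ($g>0$), and non-collapsed with exploding gradients. It also shows that $\lambda_g>0$ whenever $\lambda_a=0$. In the tanh model the vanishing phase is absent, and Theorem 4.1(a) proves this at finite width.

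Cowsik et al. measured negative gradient exponents at depth $16$, and this is consistent with our results. For a collapsed input and no mask, attention is uniform and its derivative contributes nothing. With $\Pi=\mathbf1\mathbf1^\top/n$, the Jacobian therefore splits as
$$J_L=\Pi\otimes J_\parallel+(I-\Pi)\otimes J_\perp .\tag{7}$$
At the collapsed fixed point this gives, as $d\to\infty$,
$$\frac{\mathbb E\|J_L\|_F^2}{nd}\to\frac1n\Lambda_{\rm coll}^L+\Big(1-\frac1n\Big)\Lambda_{\rm loc}^L .$$
The second term can dominate, and decay, until $L\approx\log n/(\lambda_g-\lambda_a)$.

By (6), both exponents at the collapsed fixed point are $O(1/L)$ if and only if $b/(aq)$ and $b_M|g|/q$ are both $O(1/L)$. Within this ensemble, attention must therefore weaken as depth grows. A small change of initialization removes this restriction.

**Proposition 5.1.** *Let $H=1$ and $b\le a$, with no mask. Modify the tanh model as follows.*

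1. *Replace $V$ by $V-\gamma I$, where $\gamma=(\sqrt a-\sqrt{a-b})/\sqrt b$.*
2. *Choose $\sigma_w$ so that $\kappa'(1)=(1-\tau)/b_M$.*
3. *Add to the MLP a Gaussian output bias whose variance is the bias-free value of $g$.*

*Then, as $d\to\infty$, the collapsed state with $q=1$ is a fixed point. At this state $\|J_L(w\otimes z)\|^2/d\to|w|^2$ in probability and in expectation, for every $L$, $n$ and $w$. Hence $\lambda_a=\lambda_g=0$ there.*

*Proof.* Step 2 is possible because $\kappa'(1)\ge\kappa(1)$ varies continuously from $0$ to $\infty$ with $\sigma_w$. After step 3 we have $\kappa(1)=\kappa'(1)=(1-\tau)/b_M$.

The splitting (7) still holds. We apply the law of large numbers as in Appendix A. The moment bounds given there also apply, since attention now adds Gaussian noise of fixed variance $b$.

Attention sends $q=1$ to $\bar q=(\sqrt a-\gamma\sqrt b)^2+b=a$. It multiplies the squared norm of a collective perturbation by the same expression, and that of a perturbation with $w\perp\mathbf1$ by $a$. The MLP then gives $q'=a_Ma+b_M\kappa(1)=1$, and multiplies both squared norms by $a_M+b_M\kappa'(1)/a=1/a$. ∎

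For example, $\alpha_A=\alpha_M=8^{-1/2}$ and $\tilde\alpha^2=1-\alpha^2$ give $\gamma=\sqrt7-\sqrt6$ and $\kappa'(1)=15/8$ at every depth. A negative diagonal in the value path was proposed on empirical grounds by Trockman and Kolter (2023). Noci et al. (2023) instead center the attention matrix itself.

**Conclusion:** We have computed the gradient exponent away from collapse, bounded it at finite width for arbitrary inputs, and shown how to make both exponents vanish. The exact formulas require simplex inputs and one of the stated limits. Theorem 4.1 concerns the second moment rather than almost-sure growth, and we do not know whether its rate $1/n$ is sharp. All results concern initialization, and we make no claim about the loss after training.

## Appendix A. Proof of Theorem 3.1

**Infinite width.** Let $N=ZX^\top/d$ and $D=ZZ^\top/d$. Initially $N\to0$. The normalized perturbation is $\delta Y_i=(Z_i-N_{ii}X_i/q_i)/\sqrt{q_i}$. Put $\tilde N=\delta Y\,Y^\top/d$ and $\tilde D=\delta Y\,\delta Y^\top/d$. By rotational invariance, $(G,N,D)$ is a Markov chain.

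For each head, the logits $S$ and their variation $\delta S$ are normalized sums over $d$ i.i.d. coordinates. They therefore converge jointly to centered Gaussians. When $N=0$ these Gaussians are independent, with
$$\operatorname{Cov}(S_{ik},S_{jl})=\sigma_A^2C_{ij}C_{kl},\qquad \operatorname{Cov}(\delta S_{ik},\delta S_{jl})=\sigma_A^2(\tilde D_{ij}C_{kl}+C_{ij}\tilde D_{kl}).$$
Given the logits, the branch output and its variation have i.i.d. Gaussian columns. Writing $\langle\cdot\rangle$ for the average over heads, the law of large numbers gives
$$\begin{aligned}\bar G&=aG+b\langle ACA^\top\rangle,\\ \bar N&=aN+b\langle(A\tilde N+\delta A\,C)A^\top\rangle,\\ \bar D&=aD+b\langle A\tilde DA^\top+A\tilde N\delta A^\top+\delta A\,\tilde N^\top A^\top+\delta A\,C\,\delta A^\top\rangle.\end{aligned}\tag{8}$$

For the MLP, the law of large numbers at each hidden layer gives a deterministic map. Its $(i,j)$ entries are locally Lipschitz functions of the Gram matrix of $X_i,X_j,Z_i,Z_j$, by Gaussian interpolation and the bounds on the derivatives of $\phi$. When $N=0$, this map preserves $N=0$ and acts by
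$$G\mapsto a_MG+b_M\kappa(C),\qquad D\mapsto a_MD+b_M\,\kappa'(C)\circ\tilde D .$$
Functions act entrywise, and $\circ$ is the entrywise product. On simplex data this is (4) and (5).

These one-step limits hold along any convergent sequence of starting states with positive norms. Hence the chain converges in law over $L$ layers.

Expectations converge as well. Each weight matrix is independent of the vectors it multiplies, and $\phi'$ is bounded. So every conditional moment of the one-step growth factor of $\operatorname{tr}D$ is at most a constant times a power of $1+\max_iq_i^{-1}$, uniformly in $d$ and $H$.

Each sublayer adds a conditionally isotropic Gaussian to a multiple of each token. Since $|x|^{-2k}$ is superharmonic for $2k\le d-2$, the moments $\mathbb Eq_i^{-k}$ stay bounded over $L$ layers. Hölder's inequality and induction then bound every moment of $\operatorname{tr}D$ for large $d$. The moments of $G$ are bounded because the branch inputs are normalized.

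**Many heads.** As $H\to\infty$, the averages in (8) become expectations. If $N=0$, then $\delta A$ is centered given $A$, so $\bar N=0$.

The softmax ignores constants added to a row. Up to such constants, the columns of $S$ are i.i.d. with covariance $sC$, and the columns of $\delta S$ are i.i.d. with covariance $\sigma_A^2[(1-\rho)\tilde D+(u/q)C]$. Therefore
$$\mathbb E(ACA^\top)_{ij}=\rho+(1-\rho)R(C_{ij}),\qquad \mathbb E(A\tilde DA^\top)_{ij}=\frac{r+uR(C_{ij})}q .$$

Let $\Sigma_i=\operatorname{diag}(A_i)-A_iA_i^\top$ be the softmax Jacobian of row $i$, so that $\delta A_i=\Sigma_i\,\delta S_i$. Gaussian integration by parts gives $R'(C_{ij})=s\,\mathbb E\operatorname{tr}(\Sigma_i\Sigma_j)$. Since $\delta A\mathbf1=0$,
$$\mathbb E(\delta A\,C\,\delta A^\top)_{ij}=(1-\rho)\,\mathbb E\langle\delta A_i,\delta A_j\rangle=R'(C_{ij})\Big[(1-\rho)\tilde D_{ij}+\frac uqC_{ij}\Big].$$
The off-diagonal entries give $\bar p$ and $\bar r$. Subtracting them from the diagonal entries gives $\bar v$ and $\bar u$. This proves (2) and (3).

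**Long context.** Work in the infinite-width chain. We show by induction that, with probability $1-O(1/n)$, every entry of $(G,N,D)$ is within $n^{-1+o(1)}$ of its value under the recursion with $R\equiv0$.

On this event, $S$ and $\delta S$ are Gaussian with bounded variances. So all their entries are $O(\sqrt{\log n})$, with probability $1-O(1/n)$. Consequently
$$A_{ik}\le n^{-1+o(1)},\qquad|\delta A_{ik}|\le O(\sqrt{\log n})\,A_{ik}.$$
Let $M=x\mathbf1\mathbf1^\top+yI+E$, with $x,y$ bounded and the entries of $E$ at most $n^{-1+o(1)}$ in size. Since $A\mathbf1=\mathbf1$ and $\delta A\mathbf1=0$, the entries of
$$AMA^\top-x\mathbf1\mathbf1^\top,\qquad AM\delta A^\top,\qquad \delta A\,MA^\top,\qquad \delta A\,M\delta A^\top$$
are all at most $n^{-1+o(1)}$ in size. Applying this to $M=C,\tilde N,\tilde N^\top,\tilde D$ handles (8). The MLP step follows from its Lipschitz property.

Finally, $q_i\ge\tau^Lq_0$ throughout the limiting chain, and $G$ is bounded. Each layer multiplies $\max_iD_{ii}$ by a factor whose conditional second moment is $O(\log^2n)$. By Cauchy–Schwarz, the exceptional event contributes $O(n^{-1/2}\log^Ln)$ to the expectations. ∎

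## Appendix B. Proof of Theorem 3.3

We adapt a standard argument for planar competitive maps (de Mottoni and Schiaffino, 1981). With $R\equiv0$, each sublayer has the form
$$(p,v)\mapsto(xp+f_1(\rho),\ xv+f_2(\rho)),$$
where $x>0$, $f_1$ is nondecreasing and $f_2$ is nonincreasing. For any two states, $\Delta\rho=(v_1\Delta p-p_1\Delta v)/(q_1q_2)$. So the sublayer multiplies $(\Delta p,-\Delta v)^\top$ by a matrix $xI+\zeta_1\zeta_2^\top$, where $\zeta_1,\zeta_2$ are nonnegative vectors.

This matrix is nonnegative and has positive determinant. It preserves the closed positive and negative quadrants, and it cannot send a vector from one of the two remaining open quadrants to the other. Applied to consecutive iterates, this shows that $p_t$ and $v_t$ are eventually monotone. They are bounded, and $q_t\ge b_M\kappa(1)$ for $t\ge1$, so they converge to a fixed point.

The matrices $M_MM_A$ are lower triangular, with diagonal entries converging to $\Lambda_{\rm coll}$ and $\Lambda_{\rm loc}$ and a bounded off-diagonal entry. Corollary 3.2 gives the formula for $\lambda_g$.

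(i) At $\rho=1$ we have $\bar q=aq+b$ and $q=a_M\bar q+b_M\kappa(1)$. This gives the value of $q$, and
$$\Lambda_{\rm coll}=\frac{a_M\bar q+b_M\kappa'(1)}q=1+\frac{b_Mg}q .$$
Using $av=(1-\bar\rho)\bar q$ in (4),
$$\frac{v'}v=\tau+\frac{ab_M}{\bar q}\cdot\frac{\kappa(1)-\kappa(\bar\rho)}{1-\bar\rho}.\tag{9}$$
Letting $\bar\rho\to1$ shows that $e^{\lambda_a}=\Lambda_{\rm loc}$ at the collapsed fixed point. Since $\Lambda_{\rm coll}/\Lambda_{\rm loc}=1+b/(aq)$ there, (6) follows.

(ii) Set $v'=v>0$ in (9), solve for $\bar q$, and substitute into $\Lambda_{\rm loc}$. The inequality follows from strict convexity of $\kappa$.

(iii) At collapse, $\bar q=(b+ab_M\kappa(1))/(1-\tau)$. Hence
$$e^{\lambda_a}=\tau+(1-\tau)\frac{ab_M\kappa'(1)}{b+ab_M\kappa(1)},$$
which gives the sign. If $\rho_0<1$ and $\rho_t\to1$, then $0<v_t\to0$, while $v_{t+1}/v_t\to e^{\lambda_a}$ by (9). This forces $\lambda_a\le0$. ∎

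## Appendix C. Proof of Theorem 3.4

Write $x_n=\sqrt{2\log n}$ and $\sqrt s=x_n/m_n$, and suppose $m_n\to m\ne1$. Let $\pi$ and $\pi'$ be the two softmax vectors in the definition of $R$. By Appendix A,
$$R_1'=s\,\mathbb E\Big[\sum_k\pi_k^2-2\sum_k\pi_k^3+\Big(\sum_k\pi_k^2\Big)^2\Big]\le sR_1 ,\tag{10}$$
where the inequality uses $(\sum\pi_k^2)^2\le\sum\pi_k^3$.

**Distinct rows.** Fix $c\in[0,1)$, an integer $j$, and a small $\varepsilon>0$. With probability tending to one, the $j$ largest entries of $\xi$, and those of $\xi'$, exceed $(1-\varepsilon)x_n$. The expected number of indices at which both vectors exceed this level is at most $n^{1-2(1-\varepsilon)^2/(1+c)}\to0$.

So the two sets of top $j$ indices are disjoint with probability tending to one. In that case $\min(\pi_k,\pi_k')\le1/j$ for every $k$, and $\langle\pi,\pi'\rangle\le2/j$. Hence $R(c)\to0$. By monotonicity and convexity, $R_\rho\le R(c)$ and $R'_\rho\le R(c)/(c-\rho)$ for $\rho<c$. Both therefore tend to zero.

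**The case $m>1$.** Gaussian tail bounds and Chebyshev's inequality show that two facts hold outside an event of polynomially small probability. First, $\max_k\xi_k\le(1+\varepsilon)x_n$. Second, at least $n^{1-1/m^2-\varepsilon}$ entries exceed $x_n/m$. Then
$$\max_k\pi_k\le n^{-(1-1/m)^2+O(\varepsilon)}.$$
So $R_1$ is polynomially small, and $R_1'\to0$ by (10).

**The case $m<1$.** For fixed $m\in(0,1)$, the ranked weights converge in law in $\ell^1$ to the Poisson–Dirichlet distribution $\mathrm{PD}(m,0)$ (Ruelle, 1987; Talagrand, 2003, Ch. 1). Under that law (Pitman, 2006, Ch. 3),
$$\mathbb E\sum\pi_k^2=1-m,\quad \mathbb E\sum\pi_k^3=\frac{(1-m)(2-m)}2,\quad \mathbb E\Big(\sum\pi_k^2\Big)^2=\frac{(1-m)(3-2m)}3 .$$
Each power sum is nondecreasing in $s$, so the same limits hold when $m_n\to m$. Thus $R_1\to1-m$. The expectation in (10) tends to $m(1-m)/3$, and so
$$R_1'\sim\frac{2(1-m)}{3m}\log n .$$

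By induction on $t$, the forward orbit converges to the stated one, and $\rho_t<1$ because $v_t\ge\tau^tv_0$. In (3) we then have
$$(M_A)_{11}=O(1),\quad (M_A)_{12}=o(1),\quad (M_A)_{21}=O(\chi_t),\quad (M_A)_{22}\sim\chi_t .$$
Starting from $(r,u)=(0,1)$, both (3) and (5) preserve $r=o(u)$. Hence $r_L+u_L$ is asymptotic to the product of the lower-right entries. ∎

## Appendix D. Proof of Theorem 4.1

Let $O$ be orthogonal. Multiply $Q,K,W^0$ on the right by $O^\top$, replace $V$ by $OVO^\top$, and replace $W^\ell$ by $OW^\ell$. This preserves the law of the weights. Hence, for any stack $F$ of sublayers,
$$X\mapsto F(XO)\quad\text{and}\quad X\mapsto F(X)O\quad\text{have the same law.}\tag{11}$$

### D.1 Gradients do not vanish

Let $\Omega$ be antisymmetric with $\Omega^2=-I$. Let $F$ be the whole network, and set $f(\psi)=F(Xe^{\psi\Omega})$.

Almost surely $f$ is smooth. To see this, note that in each sublayer a token has the form $x(\psi)+Wh(\psi)$. Here $x(\psi)\ne0$, and $W$ is the last Gaussian matrix of the branch, with heads concatenated. The token can vanish only if $W$ lies in a smooth one-parameter family of affine subspaces of codimension $d\ge2$. This is a null set.

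The logits are even in $X$, while the normalization and the MLP are odd. So $f(\psi+\pi)=-f(\psi)$, and $f$ has mean zero. Wirtinger's inequality gives $\int_0^{2\pi}\|f'\|^2\ge\int_0^{2\pi}\|f\|^2$. Taking expectations and using (11),
$$\mathbb E\|J_L(X\Omega)\|^2\ge\mathbb E\|F(X)\|_F^2\ge nd\,b_M\kappa_d .$$
The last step keeps only the final MLP branch, which is uncorrelated with its skip connection.

Now conjugate $\Omega$ by a Haar orthogonal matrix. Invariance and $\|\Omega\|_F^2=d$ give
$$\mathbb E\,\Omega_{\mu\nu}\Omega_{\mu'\nu'}=\frac{\delta_{\mu\mu'}\delta_{\nu\nu'}-\delta_{\mu\nu'}\delta_{\nu\mu'}}{d-1}.$$
Therefore every $Z\in\mathbb R^{n\times d}$ satisfies
$$\mathbb E_\Omega\langle Z,X\Omega\rangle^2\le\frac{2\|X^\top Z\|_F^2}{d-1}\le\frac{2d\|G^0\|_{\rm op}}{d-1}\|Z\|_F^2 .$$
Summing over the rows $Z$ of $J_L$ proves (a). ∎

### D.2 Gradients explode

In this subsection $X$ and $X'$ denote the input and output of one sublayer. Let $P_X^\perp$ project onto the orthogonal complement of the rows of $X$. Assume $d>2n$, and put $\theta=1-2n/d$.

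**Step 1: comparison maps.** For an $n\times n$ matrix $D$, write $\tilde D_{ij}=D_{ij}/\sqrt{q_iq_j}$. To an attention sublayer and an MLP sublayer we associate, respectively,
$$T(D)=\theta\big[aD+b\langle A\tilde DA^\top\rangle\big],\qquad T(D)=\theta\big[a_MD+b_M\,\Phi\circ\tilde D\big].$$
Here $\Phi=\sigma_w^{2(\ell+1)}\,\Phi^0\circ\cdots\circ\Phi^{\ell-1}$. With $z^k$ the matrix of preactivations produced by $W^k$,
$$\Phi^k_{ij}=\frac1d\sum_{\mu}\big(P^\perp_{\phi(z^k)}\big)_{\mu\mu}\,\phi'(z^k_{i\mu})\,\phi'(z^k_{j\mu}).$$
The matrix $\Phi$ is positive semidefinite and entrywise nonnegative. So $T$ and its adjoint $T^*$ preserve each of these two properties.

**Step 2: good sublayers.** Set
$$q_-=\frac a2\min\Big\{\min_iG^0_{ii},\frac{b_M\kappa(1)}2\Big\},\qquad q_+=\max\Big\{\max_iG^0_{ii},\frac{b+1}{1-a},\frac{b_M\kappa(1)+1}{1-a_M}\Big\},$$
and let $\eta\le\min(1,q_-)$. Call a sublayer *good* if its input and output values $q_i$ lie in $[q_-,q_+]$ and the following hold entrywise to within $\eta$:

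- For attention, $G'\approx aG+b\langle ACA^\top\rangle$.
- For the MLP, $G'\approx a_MG+b_M\kappa(C)$ and $\Phi\approx\kappa'(C)$.

If all earlier sublayers are good, the norm conditions follow from these approximations.

Given the attention matrices, the attention output has i.i.d. Gaussian columns with variances at most one. The MLP preactivations likewise have conditionally i.i.d. Gaussian columns with bounded variances. We apply Bernstein's inequality to the Gram entries, and Hoeffding's inequality to the averages of $\phi\phi$ and $\phi'\phi'$. The Gaussian means of these products are Lipschitz in the covariance, and the projections change $\Phi^k$ by at most $n/d$.

So, given a good past, the next sublayer fails to be good with probability at most
$$\epsilon=c_2n^2e^{-d\eta^2/c_2},\qquad\text{provided } n/d\le\eta/c_2 .$$
The constant $c_2$ does not depend on $H$, $\sigma_A$ or the mask.

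**Step 3: comparison with the Jacobian.** Number the sublayers $1,\dots,2L$. Let $B_k=T^*_{k+1}\cdots T^*_{2L}(I)$ if sublayers $k+1,\dots,2L$ are all good, and let $B_k=0$ otherwise. Let $\mathcal B_k(X)$ be its expectation when sublayer $k+1$ has input $X$. Let $U_k(X,Z)$ be the expected squared norm of the final perturbation when that input is perturbed by $Z$. We claim that
$$U_k(X,Z)\ge\operatorname{tr}\big(\mathcal B_k(X)\,ZP_X^\perp Z^\top\big).\tag{12}$$

This is clear for $k=2L$, and we use downward induction. Apply (11) to the reflection $I-2P_X^\perp$, which fixes $X$. The parallelogram law then gives $U_k(X,Z)\ge U_k(X,ZP_X^\perp)$, so we may assume $Z=ZP_X^\perp$. By (11) we may also replace $Z$ by $ZO$, where $O$ is an independent Haar rotation fixing the rows of $X$. Normalization then only rescales the rows of the perturbation.

Let $\mathcal F$ record the product of each weight matrix of this sublayer with its forward inputs. It determines $X'$, $T$ and whether the sublayer is good. Given $\mathcal F$, the restrictions of the weight matrices to the orthogonal complements of their inputs are independent centered Gaussians. This is the standard Gaussian conditioning argument (Bolthausen, 2014). We call these restrictions *unexplored*.

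Let $Z'$ be the output perturbation and $D=ZZ^\top/d$. Given $\mathcal F$ and $O$, we split $Z'$ into uncorrelated terms.

- *Attention.* Apart from the skip term, $Z'$ consists of the terms $\delta A_hYV_h^\top$ and $A_h\delta YV_h^\top$. The former are linear in the unexplored parts of $Q_h$ and $K_h$, and we discard them. In the latter, $\delta YV_h^\top$ has i.i.d. $\mathcal N(0,\tilde D)$ columns.
- *MLP.* The branch perturbation is linear in the unexplored part of $W^0$, and affine in the unexplored part of each later matrix. Terms involving different sets of unexplored parts are uncorrelated. We keep only the term involving all of them. Averaging over one matrix at a time shows that its covariance is $(\Phi\circ\tilde D)\otimes I_d$.

Each discarded term contributes a positive semidefinite matrix to $\mathbb E[Z'P_{X'}^\perp Z'^\top\mid\mathcal F]$. Each retained branch term contributes its covariance times $\operatorname{tr}P_{X'}^\perp\ge\theta d$. For the skip term,
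$$\mathbb E_O\big[ZOP_{X'}^\perp O^\top Z^\top\big]=\frac{\operatorname{tr}(P_X^\perp P_{X'}^\perp)}{\operatorname{tr}P_X^\perp}\,ZZ^\top\succeq\Big(1-\frac n{d-n}\Big)ZZ^\top\succeq\theta\,ZZ^\top .$$
Hence $\mathbb E[Z'P_{X'}^\perp Z'^\top\mid\mathcal F]\succeq T(ZZ^\top)$. Insert this into $U_k(X,Z)=\mathbb E\,U_{k+1}(X',Z')$, use the induction hypothesis, and restrict to the good event. This proves (12).

Averaging (12) over a standard Gaussian $Z$ gives
$$\mathbb E\|J_L\|_F^2\ge(d-n)\,\mathbb E\operatorname{tr}B_0 .\tag{13}$$

**Step 4: growth.** Suppose every sublayer is good, and define
$$\Psi_k=\sum_{ij}(B_k)_{ij}\,|G^{(k)}_{ij}|,$$
where $G^{(k)}$ is the Gram matrix after $k$ sublayers. Each $B_k$ is entrywise nonnegative and positive semidefinite, so
$$\sum_{ij}(B_k)_{ij}\le n\operatorname{tr}B_k,\qquad \Psi_k\le nq_+\operatorname{tr}B_k .\tag{14}$$

Because attention weights are nonnegative, an attention sublayer satisfies $T(|G|)_{ij}\ge\theta(|G'_{ij}|-\eta)$. For an MLP sublayer we use $|c|\kappa'(c)\ge|\kappa(c)|$, where the difference equals $g$ at $c=1$. This gives
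$$T(|G|)_{ij}\ge\theta\big(|G'_{ij}|+b_Mg\,\delta_{ij}-(1+b_M)\eta\big).$$
Since $\Psi_k=\langle B_{k+1},T_{k+1}(|G^{(k)}|)\rangle$, for even $k$ we obtain
$$\Psi_k\ge\theta\big(\Psi_{k+1}-\eta n\operatorname{tr}B_{k+1}\big),$$
$$\Psi_{k+1}\ge\theta\big(\Psi_{k+2}+[b_Mg-(1+b_M)\eta n]\operatorname{tr}B_{k+2}\big).$$
Also $\operatorname{tr}B_{k+1}\le\theta c_3\operatorname{tr}B_{k+2}$, where $c_3=a_M+b_M(\kappa'(1)+1)/q_-$. Choose
$$\eta=\frac1n\min\Big\{1,\ q_-,\ \frac{b_Mg}{2(1+b_M+c_3)}\Big\}.$$
Combining the three inequalities with (14),
$$\Psi_k\ge\theta^2\Big(\Psi_{k+2}+\frac{b_Mg}2\operatorname{tr}B_{k+2}\Big)\ge\theta^2\Big(1+\frac{b_Mg}{2nq_+}\Big)\Psi_{k+2}.$$

We have $\Psi_{2L}\ge nq_-$ and $\Psi_0\le nq_+\operatorname{tr}B_0$. All sublayers are good with probability at least $(1-\epsilon)^{2L}$. So (13) gives
$$\mathbb E\|J_L\|_F^2\ge(d-n)\,\frac{q_-}{q_+}\left[(1-\epsilon)^2\,\theta^2\Big(1+\frac{b_Mg}{2nq_+}\Big)\right]^L .$$
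If $d\ge c_1n^2\log(2n)$ with $c_1$ large, then $\epsilon$ and $1-\theta$ are both at most an arbitrarily small multiple of $1/n$, and the condition $n/d\le\eta/c_2$ holds. The bracket is then at least $e^{c_0/n}$, which proves (b). ∎
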